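\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equations of $N$-Laplacian type: a short proof]{A short proof of existence and multiplicity for equations of $N$-Laplacian type with critical exponential growth in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lam and Lu that the equation
\[
-\Delta_Nu+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}+\eps h(x)\quad\text{in }\R^N,
\]
with $f$ of critical exponential growth, has two weak solutions for small $\eps>0$. The solutions are distinguished by their norms: as $\eps\to0$, the local minimizer tends to zero and the mountain-pass solution does not. No concentration-compactness argument is needed, and the only exponential inequality used is Moser's. The same lemmas give the existence theorems of Lam and Lu for $\eps=0$ and for nonuniformly elliptic operators. For the $N$-Laplacian we need neither the Ambrosetti--Rabinowitz condition nor the monotonicity condition that they substitute for it.
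\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions of
\begin{equation}\label{P1}
-\operatorname{div}a(x,\nabla u)+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}+\eps h(x)\quad\text{in }\R^N,
\end{equation}
where $N\ge2$, $0\le\beta<N$, and $f(x,s)$ grows like $\exp(\alpha_0s^{N'})$ with $N'=N/(N-1)$. The main case is the $N$-Laplace equation
\begin{equation}\label{P2}
-\Delta_Nu+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}+\eps h(x),
\end{equation}
which we treat together with its unperturbed form
\begin{equation}\label{P3}
-\Delta_Nu+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}.
\end{equation}

This growth is critical for the inequality of Trudinger \cite{T} and Moser \cite{M}. Let $\omega$ be the area of the unit sphere of $\R^N$, and let $\alpha_N=N\omega^{1/(N-1)}$.

\begin{lemma}[Moser]\label{moser}
If $w\in W^{1,N}(\R^N)$ vanishes outside a set $\Omega$ of finite measure and $\int|\nabla w|^Ndx\le1$, then
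\[
\int_\Omega\exp(\alpha_N|w|^{N'})\,dx\le C_N|\Omega|.
\]
\end{lemma}

The usual statement is for $W_0^{1,N}$ of a bounded domain. Applied on a ball to the Schwarz symmetrization of $w$, it gives the form above.

Equations with this growth were studied on bounded domains in \cite{A,FMR,To} and on the whole space in \cite{C,Do}. For $\beta=0$, do \'O, Medeiros and Severo \cite{DoMS} found two solutions of \eqref{P2}. Adimurthi and Yang \cite{AY} extended the singular Trudinger--Moser inequality of \cite{AS} to $\R^N$. They obtained a mountain-pass solution and a solution of negative energy for $0\le\beta<N$, but left open whether the two coincide. Lam and Lu \cite{LL} proved that they differ, under a lower bound on $f$ at infinity. So did Yang \cite{Y}, for a smaller class of potentials. The paper \cite{LL} also contains existence theorems for \eqref{P1} and \eqref{P3}, and versions without the Ambrosetti--Rabinowitz condition.

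The difficulty is that the mountain-pass solution is only a weak limit, so its energy is unknown. The proof in \cite{LL}, following \cite{DoMS}, assumes that the two solutions coincide and then shows that the mountain-pass sequence converges strongly. This takes a comparison of the two critical levels, convergence of the nonlinear part of the energy on all of $\R^N$, the Brezis--Lieb lemma, and a singular version of Lions' improvement \cite{L} of Moser's inequality. Lions-type lemmas are also used in \cite{Y} and in later work on related problems, such as \cite{ZC,DT}.

We use none of these four steps, because it is enough to compare norms. The local minimizer has norm $O(\eps^{1/(N-1)})$. Suppose that $\eps$ and the weak limit of the mountain-pass sequence were both small. Then the sequence would enter a ball on which Moser's inequality controls the nonlinearity, and this would force its energy to be small. But the mountain-pass level has a positive lower bound independent of $\eps$. This is Proposition \ref{gap}.

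Three other parts of the proof also become shorter. The level estimate follows from a tangent-line inequality, with no asymptotic analysis of maximum points (Lemma \ref{ray}). One truncated test function replaces the study of a concentration set (Lemma \ref{limit}). Finally, the inequality behind Proposition \ref{gap} also bounds all Palais--Smale sequences, so the case without the Ambrosetti--Rabinowitz condition needs no separate proof.

Several ideas are borrowed. Proposition \ref{gap} is a version, uniform in $\eps$, of the classical argument that a weak limit is nonzero \cite{BN,FMR}. Concise forms of that argument for unperturbed problems on bounded domains are in \cite{FP,HP}. Obtaining two solutions by perturbation from $\eps=0$ is itself a familiar strategy; see \cite{P} for an abstract result based on a local Palais--Smale condition. The truncated test function comes from Boccardo and Murat \cite{BM} and was applied to critical problems in \cite{ER,VW}. We combine it with the uniform integrability argument of \cite[Lemma 2.1]{FMR}. The use of Moser's inequality on a level set follows \cite{LL2}. The normalization and Fatou argument in Lemma \ref{bounded} is standard \cite{J,LL}; see \cite{CT,HP} for related boundedness results without the Ambrosetti--Rabinowitz condition. Apart from textbook facts on Lebesgue and Sobolev spaces, we quote only Lemma \ref{moser} and the mountain-pass theorem.

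Section 2 states the results and Section 3 collects the estimates. Sections 4, 5 and 6 treat \eqref{P1}, \eqref{P2} and \eqref{P3} in turn. Section 7 checks that the hypotheses of \cite{LL}, with or without the Ambrosetti--Rabinowitz condition, imply ours.

\section{Assumptions and Main Results}

Put $\gamma=N-\beta$ and $d\mu=|x|^{-\beta}dx$, and write $|\cdot|_q$ for the norm of $L^q(\mu)$. Integrals are over $\R^N$ unless indicated, and $p'$ is the exponent conjugate to $p$. Throughout, $0\ne h\in(W^{1,N}(\R^N))^*$, and the potential satisfies:

\begin{itemize}
\item[(V1)] $V$ is continuous and $V\ge V_0>0$.
\item[(V2)] The set $\{V\le M\}$ has finite Lebesgue measure for every $M>0$.
\end{itemize}
The alternative hypothesis $1/V\in L^1(\R^N)$ of \cite{LL} implies (V2) by Chebyshev's inequality.

The field $a(x,\xi)=\nabla_\xi A(x,\xi)$ is a Carath\'eodory function, and $A(x,0)=0$. We assume that there are constants $c_0,c_1,k_0>0$ and functions $0\le h_0\in L^{N'}(\R^N)$ and $1\le h_1\in L^\infty_{\rm loc}(\R^N)$ such that, for a.e.\ $x$ and all $\xi,\xi_1\in\R^N$:
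\begin{itemize}
\item[(A1)] $|a(x,\xi)|\le c_0\big(h_0(x)+h_1(x)|\xi|^{N-1}\big)$.
\item[(A2)] $(a(x,\xi)-a(x,\xi_1))\cdot(\xi-\xi_1)\ge c_1|\xi-\xi_1|^N$.
\item[(A3)] $0\le a(x,\xi)\cdot\xi\le NA(x,\xi)$.
\item[(A4)] $A(x,\xi)\ge k_0h_1(x)|\xi|^N$.
\end{itemize}
For the $N$-Laplacian we take $A=|\xi|^N/N$, $h_1=1$ and $k_0=1/N$.

Let $E$ be the reflexive Banach space of those $u\in W^{1,N}(\R^N)$ for which
\[
\|u\|^N=\int\Big(h_1|\nabla u|^N+\frac{V|u|^N}{k_0N}\Big)dx<\infty,
\]
and let $\lambda_1=\inf_{u\ne0}\|u\|^N/|u|_N^N$. Since $E$ contains $C_c^\infty(\R^N)$, the norm $\|h\|_*$ of $h$ in $E^*$ is positive.

The function $f:\R^N\times\R\to\R$ is continuous and vanishes for $s\le0$. Put $F(x,s)=\int_0^sf(x,t)\,dt$. We label the conditions on $f$ as in \cite{LL}.
\begin{itemize}
\item[(f1)] There are $\alpha_0,b_1,b_2>0$ such that, for all $x$ and all $s>0$,
\[
0<f(x,s)\le b_1s^{N-1}+b_2\sum_{j\ge N-1}\frac{(\alpha_0s^{N'})^j}{j!}.
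\]
\item[(f2)] There is $\nu>N$ with $\nu F(x,s)\le sf(x,s)$ for all $x$ and all $s>0$.
\item[(f3$'$)] There is $c>0$ with $F(x,s)\le cs^N+cf(x,s)$ for all $x$ and all $s>0$.
\item[(f4)] $\limsup_{s\to0^+}F(x,s)/(k_0s^N)<\lambda_1$, uniformly in $x$.
\item[(f5)] There is $r>0$ such that, uniformly for $x$ in compact sets,
\[
\liminf_{s\to\infty}sf(x,s)e^{-\alpha_0s^{N'}}>\mathcal M:=\frac{\gamma^Ne^{\gamma\kappa}}{N\alpha_0^{N-1}r^\gamma},
\]
where
\[
\kappa=\frac K{N-1},\qquad K=\frac1\omega\int_{|x|<r}V(x)\Big(\log\frac r{|x|}\Big)^Ndx.
\]
\end{itemize}
Condition (f2) is the Ambrosetti--Rabinowitz condition. In \cite{LL} the constant in (f5) is expressed through two limits. We show in Section 7 that it equals $\mathcal M$.

Weak solutions of \eqref{P1} are the critical points in $E$ of
\[
J_\eps(u)=Q(u)-G(u)-\eps\langle h,u\rangle,
\]
where
\[
Q(u)=\int\Big(A(x,\nabla u)+\frac{V|u|^N}N\Big)dx,\qquad G(u)=\int F(x,u)\,d\mu.
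\]
By (A4), $Q(u)\ge k_0\|u\|^N$. For the $N$-Laplacian, $Q(u)=\|u\|^N/N$.

A \emph{Palais--Smale sequence at level $c$} is a sequence with $J_\eps(u_k)\to c$ and $J_\eps'(u_k)\to0$ in $E^*$. As in \cite{LL}, a solution is of \emph{mountain-pass type} if it is the weak limit of such a sequence at the mountain-pass level. (The sequence is then bounded, so it is also a Cerami sequence.)

\begin{theorem}\label{T1}
Assume (f1), (f2) and (f4). For all sufficiently small $\eps>0$, equation \eqref{P1} has a nontrivial weak solution of mountain-pass type.
\end{theorem}

\begin{theorem}\label{T2}
Assume (f1), (f3$'$), (f4) and (f5). For all sufficiently small $\eps>0$, equation \eqref{P2} has two distinct nontrivial weak solutions, one of which has negative energy.
\end{theorem}

\begin{theorem}\label{T3}
Assume (f1), (f3$'$), (f4) and (f5). Then \eqref{P3} has a nontrivial nonnegative weak solution.
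\end{theorem}

\section{Preliminary Results}

From now on (f1) is assumed. It gives
\begin{equation}\label{growth}
0\le f(x,s)\le C\big(|s|^{N-1}+\Phi(s)\big),\qquad\text{where }\Phi(s)=\mathbf 1_{\{|s|>1\}}e^{\alpha_0|s|^{N'}}.
\end{equation}
Define the critical radius $R_*$ by
\[
\alpha_0R_*^{N'}=\frac\gamma N\alpha_N,\qquad\text{that is,}\qquad R_*^N=\omega\Big(\frac\gamma{\alpha_0}\Big)^{N-1}.
\]
The first lemma is well known (compare \cite{BW}).

\begin{lemma}\label{compact}
The space $E$ embeds compactly in $L^q(\mu)$ for $N\le q<\infty$.
\end{lemma}

\begin{proof}
Let $u_k\rightharpoonup0$ in $E$. Then $(u_k)$ is bounded in every $L^q(dx)$ with $N\le q<\infty$, and tends to $0$ in $L^N_{\rm loc}(dx)$. Using the bound in $L^{2N}(dx)$, we get
\[
\int|u_k|^Ndx\le\int_{|x|<n}|u_k|^Ndx+C\big|\{V\le M,\ |x|\ge n\}\big|^{1/2}+\frac CM.
\]
Let $k$, then $n$, then $M$ tend to infinity. This gives $u_k\to0$ in $L^N(dx)$, and by interpolation in all these $L^q(dx)$. Since $|x|^{-\beta}\in L^\sigma(dx)+L^\infty(dx)$ for some $\sigma>1$, H\"older's inequality finishes the proof.
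\end{proof}

\begin{lemma}\label{exp}
(i) If $u\in E$ and $1\le p<\infty$, then $\Phi(u)\in L^p(\mu)$.

(ii) If $0<R<R_*$, there is $p\in(1,N']$ such that $|\Phi(u)|_p$ is bounded for $\|u\|\le R$. Hence, with $q=p'\ge N$,
\begin{equation}\label{sub}
\int f(x,u)|v|\,d\mu\le C_R\big(|v|_N+|v|_q\big)\qquad\text{for }\|u\|\le R,\ v\in E.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Omega=\{|u|>1\}$ has measure at most $C\|u\|^N$. Let $w=(|u|-t)^+$ with $t\ge1$, and suppose that
\[
\int|\nabla w|^Ndx\le R^N\qquad\text{and}\qquad pR^{N'}<R_*^{N'}.
\]
Choose $\sigma>N/\gamma$ and $\lambda>1$ with $\lambda\sigma p\alpha_0R^{N'}\le\alpha_N$. Then $\beta\sigma'<N$ and $|u|^{N'}\le\lambda w^{N'}+C(\lambda,t)$. H\"older's inequality and Lemma \ref{moser} give
\[
\int\Phi(u)^pd\mu\le C\Big(\int_\Omega e^{\alpha_N(w/R)^{N'}}dx\Big)^{1/\sigma}\Big(\int_\Omega|x|^{-\beta\sigma'}dx\Big)^{1/\sigma'}\le C(1+|\Omega|).
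\]
For (i), take $R$ small and then $t$ large. For (ii), take $t=1$ and $p$ close to $1$. Then \eqref{sub} follows from \eqref{growth} and H\"older's inequality.
\end{proof}

It follows in the usual way that $J_\eps\in C^1(E)$. Indeed, if $u_k\to u$ in $E$, a subsequence is dominated by $|u|+\sum_k|u_k-u|\in E$. By \eqref{growth}, part (i) and dominated convergence, $u\mapsto f(\cdot,u)$ is therefore continuous from $E$ to $L^{N'}(\mu)$. So $G\in C^1(E)$, with $\langle G'(u),v\rangle=\int f(x,u)v\,d\mu$. By (A1), $Q\in C^1(E)$ and $\|Q'(u)\|_*\le C(1+\|u\|^{N-1})$.

We use the mountain-pass theorem in the following form \cite{AR}, \cite[Theorem 2.2]{BN}. Let $I\in C^1(E)$ and $\|\bar u\|>\rho>0$, and suppose that $\inf_{\|u\|=\rho}I(u)>\max\{I(0),I(\bar u)\}$. Then $I$ has a Palais--Smale sequence at the level $\inf_g\max_tI(g(t))$, where $g$ runs over the continuous paths from $0$ to $\bar u$.

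\begin{lemma}\label{geometry}
Assume (f4). There are $b>0$ and $\rho\in(0,R_*)$ such that
\begin{equation}\label{well}
J_0(u)\ge b\|u\|^N\qquad\text{for }\|u\|\le\rho.
\end{equation}
If $J_0(\bar u)<0$, then for all small $\eps\ge0$ the functional $J_\eps$ has a Palais--Smale sequence at its mountain-pass level $c_\eps$, and
\begin{equation}\label{level}
\tfrac12b\rho^N\le c_\eps\le\max_{0\le t\le1}J_0(t\bar u)+\eps\|h\|_*\|\bar u\|.
\end{equation}
\end{lemma}

\begin{proof}
By (f4) and \eqref{growth}, there is $\lambda\in(0,\lambda_1)$ with
\[
F(x,s)\le k_0\lambda|s|^N+C|s|^{N+1}(1+\Phi(s)).
\]
For $\|u\|\le R_*/2$, H\"older's inequality and Lemmas \ref{compact} and \ref{exp}(ii) give
\[
J_0(u)\ge k_0(1-\lambda/\lambda_1)\|u\|^N-C\|u\|^{N+1}.
\]
This proves \eqref{well}, and shows that $\|\bar u\|>\rho$. For small $\eps$ we have $J_\eps(\bar u)<0$, and $J_\eps\ge b\rho^N/2$ on the sphere of radius $\rho$. So the mountain-pass theorem applies. The straight path gives the upper bound in \eqref{level}.
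\end{proof}

The endpoint $\bar u$ for \eqref{P2} will be a multiple of one of Moser's test functions. We show directly that the energy decreases along this ray beyond the critical radius.

\begin{lemma}\label{ray}
In the case of the $N$-Laplacian, assume (f5). There is $m\in E$ such that
\[
\lim_{t\to\infty}J_0(tm)=-\infty\qquad\text{and}\qquad\max_{t\ge0}J_0(tm)<R_*^N/N.
\]
\end{lemma}

\begin{proof}
Choose $\beta_0>\mathcal M$ and $s_0>0$ such that $sf(x,s)\ge\beta_0e^{\alpha_0s^{N'}}$ for $|x|\le r$ and $s\ge s_0$. For $L>0$ put
\[
w_L(x)=\min\Big\{L,\log^+\frac r{|x|}\Big\},\qquad m=\frac{w_L}{(\omega(L+K))^{1/N}}.
\]
Since $\int|\nabla w_L|^Ndx=\omega L$ and $\int Vw_L^Ndx\le\omega K$, we have $\|m\|\le1$. The convex function $y\mapsto y^{N'}$ lies above its tangent at $L+K$, so
\begin{equation}\label{tangent}
\alpha_0(R_*m)^{N'}=\gamma\,w_L^{N'}(L+K)^{1-N'}\ge X:=\gamma\big(L-\kappa-N'(L-w_L)\big).
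\end{equation}
Let $D=\{w_L\ge L-Y\}$, where $0<Y<L$. In polar coordinates with $|x|=re^{y-L}$, we have $L-w_L=y^+$ on $D$, and
\[
\int_De^Xd\mu=\omega r^\gamma e^{-\gamma\kappa}\int_{-\infty}^Ye^{\gamma(y-N'y^+)}dy.
\]
This does not depend on $L$. As $Y\to\infty$, it tends to $\omega r^\gamma e^{-\gamma\kappa}N/\gamma=R_*^N/\mathcal M$. Fix $Y$ so that
\[
\Lambda:=\beta_0R_*^{-N}\int_De^Xd\mu>1.
\]
Then fix $L$ so large that $X\ge\max\{N-1,\alpha_0s_0^{N'}\}$ on $D$.

Let $t\ge R_*$ and $\theta=(t/R_*)^{N'}\ge1$. On $D$, \eqref{tangent} gives $tm\ge s_0$ and
\[
e^{\alpha_0(tm)^{N'}}\ge e^{(\theta-1)X}e^X\ge\theta^{N-1}e^X=(t/R_*)^Ne^X.
\]
Hence $\int tm\,f(x,tm)\,d\mu\ge\Lambda t^N$, and so
\[
\frac d{dt}J_0(tm)\le(1-\Lambda)t^{N-1}<0\qquad\text{for all }t\ge R_*.
\]
Thus $J_0(tm)\to-\infty$, and the maximum is attained at some $t<R_*$. There $J_0(tm)\le t^N/N<R_*^N/N$.
\end{proof}

\section{Existence of a solution for problem (\ref{P1})}

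\begin{lemma}\label{limit}
Let $\eps\ge0$. If $u_k\rightharpoonup u$ in $E$ and $J_\eps'(u_k)\to0$, then $J_\eps'(u)=0$.
\end{lemma}

\begin{proof}
We may assume that $u_k\to u$ in $L^N(\mu)$ and a.e. The sets $S_k=\{|u_k-u|>1\}$ then satisfy $\mu(S_k)\to0$, and almost every point lies in only finitely many of them. We first show that
\begin{equation}\label{conv}
\int f(x,u_k)\varphi_k\,d\mu\to\int f(x,u)\varphi\,d\mu
\end{equation}
whenever the $\varphi_k$ are uniformly bounded and $\varphi_k\to\varphi$ in $L^N(\mu)$.

Testing $J_\eps'(u_k)$ with $u_k$ gives $\int u_kf(x,u_k)\,d\mu\le C$. Splitting at the height $u_k=t$, we obtain
\[
\int_{S_k}f(x,u_k)\,d\mu\le C_t\,\mu(S_k)+C/t\qquad\text{for every }t>0.
\]
So the contribution of $S_k$ to \eqref{conv} tends to zero. Outside $S_k$, either $|u_k|\le2$ or $|u_k|\le2|u|$. Hence
\[
\mathbf 1_{S_k^c}f(x,u_k)\le C\big(|u_k|^{N-1}+\Phi(2u)\big).
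\]
By Lemma \ref{exp}(i), the left side is bounded in $L^{N'}(\mu)$. It converges a.e.\ to $f(x,u)$, and therefore converges weakly in $L^{N'}(\mu)$. This proves \eqref{conv}.

Now take $\varphi_k=\max\{-1,\min\{u_k-u,1\}\}$. This sequence is bounded in $E$ and tends to $0$ in $L^N(\mu)$, so $\varphi_k\rightharpoonup0$ in $E$. By (A2), the monotonicity of $|s|^{N-2}s$, and \eqref{conv},
\begin{align*}
c_1\int_{S_k^c}|\nabla u_k-\nabla u|^Ndx&\le\langle Q'(u_k)-Q'(u),\varphi_k\rangle\\
&=\langle J_\eps'(u_k)+\eps h-Q'(u),\varphi_k\rangle+\int f(x,u_k)\varphi_k\,d\mu\to0.
\end{align*}
Thus $\nabla u_k\to\nabla u$ a.e.\ along a subsequence. The sequences $h_1^{-1/N}a(x,\nabla u_k)$ and $V^{1/N'}|u_k|^{N-2}u_k$ are bounded in $L^{N'}(dx)$, the first by (A1). They converge a.e., hence weakly. Therefore $\langle Q'(u_k),\varphi\rangle\to\langle Q'(u),\varphi\rangle$ for every $\varphi\in E$. Together with \eqref{conv}, this gives $\langle J_\eps'(u),\varphi\rangle=0$ for all bounded $\varphi\in E$. These functions are dense in $E$, by truncation.
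\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $0\le w\in E$ with $w\ne0$. By (f2), $G(tw)\ge t^\nu G(w)>0$ for $t\ge1$, while $Q(tw)=O(t^N)$. So $J_0(tw)<0$ for large $t$. For small $\eps>0$, Lemma \ref{geometry} gives a Palais--Smale sequence $(u_k)$ at the mountain-pass level. By (A3), (A4) and (f2),
\[
\Big(1-\frac N\nu\Big)k_0\|u_k\|^N\le J_\eps(u_k)-\frac1\nu\langle J_\eps'(u_k),u_k\rangle+\eps\|h\|_*\|u_k\|\le C(1+\|u_k\|).
\]
Hence a subsequence converges weakly. Its limit solves \eqref{P1} by Lemma \ref{limit}, and is nonzero because $J_\eps'(0)=-\eps h\ne0$. \qed

\section{Multiplicity of solutions for problem (\ref{P2})}

In this section $Q(u)=\|u\|^N/N$, and (f1), (f3$'$), (f4) and (f5) hold. For every $\delta\in(0,1)$,
\[
NF(x,s)\le\delta sf(x,s)+C_\delta(s^+)^N.
\]
This follows from (f3$'$) when $s\ge Nc/\delta$, and from \eqref{growth} for smaller $s$. Integrating it, we obtain, for all $u\in E$ and $\eps\ge0$,
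\begin{equation}\label{key}
(1-\delta)\|u\|^N\le NJ_\eps(u)-\delta\langle J_\eps'(u),u\rangle+C_\delta|u^+|_N^N+N\eps\|h\|_*\|u\|.
\end{equation}

\begin{lemma}\label{bounded}
For each $\eps\ge0$, every Palais--Smale sequence $(u_k)$ of $J_\eps$ is bounded.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\|u_k\|\to\infty$ and $u_k/\|u_k\|\to z$ in $L^N(\mu)$ and a.e. Divide \eqref{key}, with $\delta=1/2$, by $\|u_k\|^N$. In the limit we get $1/2\le C|z^+|_N^N$, so $\{z>0\}$ has positive measure. On that set $F(x,u_k)/\|u_k\|^N\to\infty$, because (f5) implies $F(x,s)/s^N\to\infty$ as $s\to\infty$. By Fatou's lemma, $G(u_k)/\|u_k\|^N\to\infty$. Then $J_\eps(u_k)\to-\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We find one solution that tends to zero with $\eps$ and one that does not.

\begin{proposition}\label{small}
If $0<\eps\|h\|_*<b\rho^{N-1}$, then \eqref{P2} has a solution $u_\eps$ with
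\[
J_\eps(u_\eps)<0\qquad\text{and}\qquad b\|u_\eps\|^{N-1}<\eps\|h\|_*.
\]
\end{proposition}

\begin{proof}
On the ball $\|u\|\le\rho$, \eqref{sub} and the mean value theorem give
\[
|G(u)-G(v)|\le C\big(|u-v|_N+|u-v|_q\big).
\]
By Lemma \ref{compact}, $J_\eps$ is therefore weakly sequentially lower semicontinuous on the ball, and attains its minimum there at some $u_\eps$. The minimum is negative, since $J_\eps(0)=0$ and $J_\eps'(0)\neq0$. Now \eqref{well} gives $b\|u_\eps\|^N<\eps\|h\|_*\|u_\eps\|$. In particular $\|u_\eps\|<\rho$, so $u_\eps$ is a critical point.
\end{proof}

\begin{proposition}\label{gap}
Let $0<\underline c\le\overline c<R_*^N/N$. There is $\eta>0$ with the following property. If $\eps\ge0$ and $v$ is the weak limit of a Palais--Smale sequence $(u_k)$ of $J_\eps$ at a level in $[\underline c,\overline c]$, then
\[
\eps+\|v\|\ge\eta.
\]
\end{proposition}

\begin{proof}
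Fix $R\in(0,R_*)$ and $\delta\in(0,1)$ with $N\overline c<(1-\delta)R^N$. Put $\tau=\eps+\|v\|$, and pass to a subsequence with $\|u_k\|\to\ell$. The constants below depend neither on $\eps$ nor on the sequence.

By Lemma \ref{compact}, $|u_k|_q\to|v|_q\le C_q\tau$ for each $q\ge N$. So \eqref{key} gives
\[
(1-\delta)\ell^N\le N\overline c+C\tau^N+C\tau\ell.
\]
If $\ell\ge R$, division by $\ell^N$ yields
\[
0<1-\delta-N\overline c/R^N\le C(\tau^N+\tau).
\]
If $\ell<R$, then \eqref{sub} applies to $u_k$ for large $k$. Since $\langle J_\eps'(u_k),u_k\rangle\to0$, we get
\[
\ell^N=\lim_{k\to\infty}\Big(\int u_kf(x,u_k)\,d\mu+\eps\langle h,u_k\rangle\Big)\le C\tau.
\]
As $G\ge0$, it follows that
\[
0<\underline c\le\ell^N/N+\eps\|h\|_*R\le C\tau.
\]
In both cases $\tau$ is bounded below by a positive constant.
\end{proof}

\begin{corollary}\label{large}
There is $\eta>0$ such that, for all small $\eps\ge0$, the functional $J_\eps$ has a critical point $v_\eps$ of mountain-pass type with $\|v_\eps\|\ge\eta-\eps$.
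\end{corollary}

\begin{proof}
Apply Lemma \ref{geometry} with $\bar u$ a large multiple of the function $m$ of Lemma \ref{ray}. By \eqref{level}, for all small $\eps\ge0$ the levels $c_\eps$ lie in one interval $[\underline c,\overline c]\subset(0,R_*^N/N)$. By Lemma \ref{bounded}, a Palais--Smale sequence at level $c_\eps$ has a weakly convergent subsequence. Its limit $v_\eps$ is a critical point by Lemma \ref{limit}, and Proposition \ref{gap} gives the bound.
\end{proof}

For all small $\eps>0$ we now have
\[
0<\|u_\eps\|<\big(\eps\|h\|_*/b\big)^{1/(N-1)}<\eta-\eps\le\|v_\eps\|.
\]
So $u_\eps$ and $v_\eps$ are distinct nontrivial solutions of \eqref{P2}, and $J_\eps(u_\eps)<0$. \qed

\section{Existence of a solution for problem (\ref{P3})}

\subsection{Proof of Theorem \ref{T3}}

Corollary \ref{large} with $\eps=0$ gives a solution $v_0$ with $\|v_0\|\ge\eta$. Since $f(x,s)=0$ for $s\le0$, testing the equation with $\min\{v_0,0\}$ shows that $v_0\ge0$. \qed

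\medskip
The same test shows that the solutions in Theorems \ref{T1} and \ref{T2} are nonnegative when $h\ge0$.

\section{The Results With and Without the Ambrosetti--Rabinowitz Condition}

The proofs are complete, and it remains to compare the statements with those of \cite{LL}. We use the numbering of the arXiv version. Theorem \ref{T1} is \cite[Theorem 2.1]{LL}.

Theorems 2.2 and 2.3 of \cite{LL} assume (f1), (f2), (f4), (f5) and
\begin{itemize}
\item[(f3)] There are $M_0,R_0>0$ with $F(x,s)\le M_0f(x,s)$ for all $x$ and all $s\ge R_0$.
\end{itemize}
By \eqref{growth}, $F(x,s)\le Cs^N$ for $0\le s\le R_0$, so (f3) implies (f3$'$). In \cite[Section 7]{LL}, conditions (f2) and (f3) are replaced by three others: (f3$'$), the monotonicity of $H(x,s)=sf(x,s)-NF(x,s)$ in $s>0$, and the uniform divergence of $F(x,s)/s^N$. Theorems \ref{T2} and \ref{T3} thus cover both sets of hypotheses.

They also cover more. For $0<\lambda<\lambda_1$, let $f(s)=\lambda s^{N-1}e^{-s}$ on $[0,1]$ and $f(s)=\lambda\exp(s^{N'}-2)$ for $s\ge1$. This function satisfies (f1), (f3$'$), (f4) and (f5) with $\alpha_0=1$. But $H(0)=0$ and $H<0$ on $(0,1]$, so (f2) fails and $H$ is not nondecreasing.

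Finally, we check that our (f5) has the same constant as in \cite{LL}, where it is written as
\begin{equation}\label{theirs}
\frac{(\gamma/\alpha_0)^{N-1}}{r^\gamma\big(\gamma^{-1}e^{\alpha_Nd\gamma/N}+\mathcal C-\gamma^{-1}\big)}.
\end{equation}
With $w_L$ as in Lemma \ref{ray} and $\zeta=\|w_L\|/(\omega L)^{1/N}$, the numbers $d$ and $\mathcal C$ are
\[
d=\liminf_{L\to\infty}\frac{L(\zeta^{-N'}-1)}{\omega^{1/(N-1)}},\qquad
\mathcal C=\lim_{L\to\infty}\zeta L\int_0^{1/\zeta}e^{\gamma L(s^{N'}-\zeta s)}ds.
\]
We have $\zeta^N=1+K_L/L$, where $K_L=\omega^{-1}\int Vw_L^Ndx\to K$. Hence $\alpha_Nd/N=-\kappa$. The substitution $y=\zeta Ls$ gives
\[
\mathcal C=\lim_{L\to\infty}\int_0^{L/2}\big(e^{\gamma\psi_L(y)}+e^{\gamma\psi_L(L-y)}\big)dy,\qquad\psi_L(y)=y^{N'}(L+K_L)^{1-N'}-y.
\]
For fixed $y$ we have $\psi_L(y)\to-y$ and $\psi_L(L-y)\to-\kappa-y/(N-1)$. Convexity and the values of $\psi_L$ at $0$, $L/2$ and $L$ give
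\[
\psi_L(y)\le-(1-2^{1-N'})\min\{y,L-y\}\qquad\text{for }0\le y\le L.
\]
By dominated convergence, $\mathcal C=\gamma^{-1}\big(1+(N-1)e^{-\gamma\kappa}\big)$. The denominator of \eqref{theirs} is therefore $Nr^\gamma e^{-\gamma\kappa}/\gamma$, and \eqref{theirs} equals $\mathcal M$.

\end{document}
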